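\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\hrms}{h'_{\mathrm{rms}}}

\begin{document}

\title[Failure of the area--load law in plane elastic contact]{Failure of the area--load law in plane elastic contact with Gaussian rough profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

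\begin{abstract}
We study an elastic half-plane pressed without friction against a rigid profile given by a stationary Gaussian process. Asperity models, Persson's theory and simulations suggest that at light load the real contact area is proportional to the load (\emph{Archard's law}). We prove that this is false for every Gaussian profile with $\mathrm C^2$ paths whose covariance vanishes at infinity. At nominal pressure $\bar{\mathsf p}\to0$ the contact fraction is asymptotic to
\[
\sqrt{\frac8\pi}\;\frac{\bar{\mathsf p}}{E^*\hrms}\;\sqrt{\log\frac{E^*\hrms}{\bar{\mathsf p}}}\,,
\]
where $E^*$ is the contact modulus and $\hrms$ the root mean square slope. We also determine the limiting joint law of the contact pressure and of the size of the contact spots.
\end{abstract}
\maketitle

\section{\bf Introduction}

Two nominally flat elastic solids touch only on a small part of their common boundary. The size of this part governs friction, wear, sealing, and the flow of heat and current across the interface. How it depends on the load is a central question of contact mechanics, for which we refer to \cite[Ch.~13]{Johnson} and \cite{PerssonReview}.

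Mathematically, this is a question about an obstacle problem with a random obstacle. In this paper we work in plane strain, which also describes a half-space pressed on a surface that is rough in one direction only. Let $\mathsf h$ be the rigid profile, $\bar{\mathsf p}$ the nominal pressure and $E^*$ the contact modulus. The deformed boundary $\mathsf u$ and the contact pressure $\mathsf p$ are related by $\mathsf p=\bar{\mathsf p}+\frac12E^*\Lambda\mathsf u$, where $\Lambda=(-\partial_x^2)^{1/2}$, cf.\ \cite[Ch.~2]{Johnson}. We measure heights in units of the root mean square height $h_{\rm rms}$, lengths in units of $h_{\rm rms}/\hrms$, and pressures in units of $\frac12E^*\hrms$. Frictionless contact is then described by
\begin{equation}\label{contact}
p=\Lambda u+q,\qquad u\ge h,\qquad p\ge0,\qquad p\,(u-h)=0\qquad\text{in }\R,
\end{equation}
with the dimensionless load $q=2\bar{\mathsf p}/(E^*\hrms)$. We assume that
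\begin{equation}\label{H}\tag{H}
\begin{gathered}
h\text{ is a centered stationary Gaussian process with }\mathrm C^2\text{ paths, and its covariance }C\text{ fulfills}\\
C(0)=-C''(0)=1,\qquad C(x)\to0\ \text{ as }|x|\to\infty .
\end{gathered}
\end{equation}
The \emph{contact set} is $S=\{u=h\}$, and the \emph{contact fraction} is $a(q)=\Prob(0\in S)$. By the ergodic theorem, $a(q)$ is almost surely the proportion of the line covered by $S$.

\medskip
\paragraph{\bf The area--load law.}
A single Hertzian contact does not have an area proportional to its load. Archard \cite{Archard} proposed that proportionality is restored by roughness, and that this explains Amontons' law of friction. Greenwood and Williamson \cite{GW} obtained it from a model of independent asperities with exponentially distributed heights. Bush, Gibson and Thomas \cite{BGT} applied such a model to the summits of a Gaussian surface, and found a coefficient that depends on the surface only through $\hrms$.

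Persson \cite{Persson} reached a linear law by a different argument, in which the pressure diffuses as finer scales of roughness are added. In the units of \eqref{contact} his prediction is
\begin{equation}\label{persson}
\Prob\big(0\in S,\ p(0)\ge s\big)\sim\sqrt{\frac{2}{\pi V}}\;q\,e^{-s^2/2V}\quad\text{as }q\to0,\qquad\text{with }V=1 .
\end{equation}
Simulations of three-dimensional contact show near proportionality, with a coefficient between those of \cite{Persson} and \cite{BGT}, see \cite{HPMR,PDM,YAM}.

\medskip
\paragraph{\bf Line contacts.}
In the plane the situation is less clear. The displacement under a line load grows logarithmically at infinity, so a single asperity has no load--displacement relation of its own. The closest work to ours is that of Greenwood, Putignano and Ciavarella \cite{GPC}. They avoided this difficulty by replacing the half-plane with a slab of finite thickness, and their model of independent asperities gave an area closely proportional to the load. Persson's argument yields \eqref{persson} in the plane as well, and the simulations of \cite{CST,vD} show an approximately linear relation. To our knowledge it has remained open whether
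\begin{equation}\label{archard}
a(q)\asymp q\qquad\text{as }q\to0
\end{equation}
actually holds for the solution of \eqref{contact}.

\medskip
\paragraph{\bf Our results.}
We show that \eqref{archard} fails for \emph{every} profile complying with \eqref{H}. Our main result, \textbf{Theorem \ref{thm:main}}, gives the light-load asymptotics of the joint law of the pressure and of the length of the contact spot at a given point. It implies (\textbf{Corollary \ref{cor:main}}) that
\begin{equation}\label{law}
a(q)\sim\sqrt{\frac2\pi}\;q\,\sqrt{\log\frac1q}\qquad\text{as }q\to0 .
\end{equation}
In fact, the pressure distribution has exactly the form \eqref{persson}, but with $V=1/\log(1/q)$. In particular, the mean pressure on the contact set tends to zero with the load.

No independence of the asperities is assumed, and no rate of decay is required of $C$. The proof uses comparison arguments to establish three facts about a fixed profile:
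\begin{itemize}
\item an isolated contact on a high summit is Hertzian;
\item the elastic boundary does not sink below the level of the highest summits;
\item raising one summit by $t$ increases its load by approximately $\pi t/\log(1/q)$, whatever the arrangement of the other contacts.
\end{itemize}
The third fact replaces the load--displacement relation that a single asperity lacks. It allows us to condition on everything except the height of one summit, so that we never have to locate the mean level of the elastic boundary precisely.

Two ingredients are classical. Combining Hertz's solution with the exponential overshoot of high summits is the idea of \cite{GW,BGT}. The decomposition of a Gaussian process near a high maximum goes back to \cite{KS,Lindgren}.

\medskip
\paragraph{\bf Plan of the paper.}
In Section \ref{s:formal} we derive \eqref{law} formally. Section \ref{s:solutions} fixes the notion of solution to \eqref{contact} and its basic properties. In Section \ref{s:estimates} we prove the three facts listed above. The main results are stated in Section \ref{s:main} and proved in Section \ref{s:proofs}.

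\section{\bf The origin of the logarithm}\label{s:formal}

The argument of this section is heuristic and is not used in the proofs. Throughout the paper we set
\begin{equation}\label{Rz}
R:=\frac1q,\qquad z:=\sqrt{2\log R}.
\end{equation}
An interval of length $Y$ carries the load $qY$. This suffices to bend the boundary by an amount of order one only if $Y\gtrsim R$. Hence the boundary rests on the highest summits of an interval of length about $R$. These have height about $z$ and curvature about $z$, and they exceed the level of the boundary by $t=\tau/z$, where $\tau$ is a standard exponential variable.

On such a summit, Hertz's solution on a spot of half-width $r$ has pressure $z\sqrt{r^2-x^2}$ and load $F=\frac\pi2zr^2$. The fundamental solution of $\Lambda$ is $-\frac1\pi\log|x|$, and the load $F$ is taken from other contacts at a distance of about $R$. Therefore $t\approx\frac F\pi\log R$, that is,
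\[
F\approx\frac{2\pi\tau}{z^3},\qquad 2r\approx\frac{4\sqrt\tau}{z^2},\qquad\text{whence}\qquad\frac{a(q)}q\approx\frac{\E(2r)}{\E F}\approx\frac z{\sqrt\pi}.
\]
This is \eqref{law}. In an asperity model for a slab, the logarithm is cut off at the thickness of the slab. In the half-plane, the cut-off length is set by the load.

\section{\bf Solutions to the contact problem}\label{s:solutions}

\subsection{Preliminary definitions}
Let $\Y$ be the space of Borel functions $f:\R\to\R$ such that $|f(x)|\le K\log(e+|x|)$ for some $K$. For $t,Y,T>0$ we set
\[
\Pi_t(x):=\frac{t}{\pi(t^2+x^2)},\quad G_Y(x):=\int_0^Y\Pi_t(x)\dd t=\frac1{2\pi}\log\Big(1+\frac{Y^2}{x^2}\Big),\quad b_T(x):=\frac12\log\Big(1+\frac{x^2}{T^2}\Big).
\]
We write $\Pi_tf:=\Pi_t*f$ for the Poisson semigroup, whose generator is $-\Lambda$. The kernel $G_Y/Y$ is a probability density, and $G_Y(x)\le Y^2/(2\pi x^2)$. It is convenient to define $\Lambda$ in integrated form.

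\begin{definition}
We write $f\in\X$ and $\Lambda f=\mu$ if $f\in\Y$ is continuous, $\mu\in\Y$, and
\begin{equation}\label{identity}
f-\Pi_Yf=G_Y*\mu\qquad\text{for all }Y>0 .
\end{equation}
\end{definition}

Dividing by $Y$ and letting $Y\to0$, one sees that $\mu$ is determined almost everywhere and is the distributional half-Laplacian of $f$. Inequalities for $\Lambda f$ are always meant almost everywhere. The semigroup property and the formula for the harmonic extension of $b_T$ give
\begin{equation}\label{examples}
\Lambda(G_Y*\mu)=\mu-\Pi_Y\mu\quad\text{for }\mu\in\Y,\qquad\qquad\Lambda b_T=-\frac T{T^2+x^2}\in\Big[-\frac1T,0\Big).
\end{equation}
We call $h\in\mathrm C^2(\R)$ an \emph{admissible profile} if $M_h:=|h|+|h'|+|h''|\in\Y$. In this case $h\in\X$, and $\Lambda h$ is the continuous function
\begin{equation}\label{singular}
\Lambda h(x)=\frac1\pi\int_0^\infty\frac{2h(x)-h(x+y)-h(x-y)}{y^2}\dd y .
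\end{equation}

\begin{lemma}\label{l:comparison}
Let $w,f\in\X$.
\begin{enumerate}
\item If $w$ attains its global maximum at $x_0$, and $\Lambda w\le-c$ near $x_0$ for some $c\ge0$, then $c=0$ and $w$ is constant.
\item If $\lambda>0$, $\Lambda f\ge-\lambda$ in $\R$, and $\Lambda w\le-\lambda$ in $\{w>f\}$, then $w\le f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Evaluate \eqref{identity} at $x_0$, divide by $Y$, and let $Y\downarrow0$. By monotone convergence the left-hand side tends to $\frac1\pi\int(w(x_0)-w(y))(y-x_0)^{-2}\dd y\ge0$. The upper limit of the right-hand side is at most $-c$.

(2) Choose $K>0$ with $|w|,|f|\le K\log(e+|x|)$. For large $T$, the function $\beta:=K(1+\log(e+T))+\frac12\lambda Tb_T$ fulfills $\beta\ge f$ and $\Lambda\beta\ge-\lambda/2$. Set $\eta:=8K/(\lambda T)<1$ and $f_T:=(1-\eta)f+\eta\beta\ge f$. Then
\[
\Lambda f_T\ge-\lambda+\frac{\eta\lambda}2,\qquad w-f_T\le2K\log(e+|x|)-4Kb_T\to-\infty\quad\text{as }|x|\to\infty .
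\]
Near a positive maximum of $w-f_T$ we would have $w>f$, hence $\Lambda(w-f_T)\le-\eta\lambda/2$, contradicting (1). Thus $w\le f_T$. Finally, $f_T\to f$ pointwise as $T\to\infty$.
\end{proof}

\subsection{Existence and basic properties}

\begin{definition}
Let $h$ be admissible and $q>0$. A function $u\in\X$ is a \emph{solution} to \eqref{contact} if $u\ge h$, the pressure $p:=\Lambda u+q$ is nonnegative, and $p=0$ outside $S:=\{u=h\}$.
\end{definition}

The following properties are standard for obstacle problems on bounded domains, \eqref{LS} being the Lewy--Stampacchia inequality. We include the proof since our obstacles are unbounded.

\begin{proposition}\label{p:existence}
For every admissible $h$ and $q>0$ there is a unique solution $u$. It fulfills
\begin{gather}
0\le p\le(\Lambda h+q)^+,\label{LS}\\
f\in\X,\quad\Lambda f\ge-q,\quad f\ge h\text{ on }S\qquad\Longrightarrow\qquad f\ge u\text{ in }\R .\label{minimal}
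\end{gather}
If $\tilde u$ is the solution for a second profile $\tilde h$, then $\sup|u-\tilde u|\le\sup|h-\tilde h|$.
\end{proposition}

\begin{proof}
Let $u$ be any solution and $f$ as in \eqref{minimal}. The set $\{u>f\}$ does not meet $S$, so $\Lambda u=-q$ there, and Lemma \ref{l:comparison}(2) gives $u\le f$. This proves \eqref{minimal}, hence uniqueness and the last assertion.

As for existence, fix $T$ and $c$ so large that $f_0:=c+qTb_T\ge h$. Since $\Lambda f_0\ge-q$, we have $\Pi_tf_0-qt\le f_0$ for all $t>0$. For $\vartheta=2^{-j}$, iterate the map $f\mapsto\max\{h,\Pi_\vartheta f-q\vartheta\}$ starting from $h$. The iterates increase to a lower semicontinuous fixed point $u_\vartheta$, which is the least function $f\ge h$ with $\Pi_\vartheta f-q\vartheta\le f$. Hence $u_\vartheta\le u_{\vartheta/2}\le f_0$, and $u_\vartheta$ increases to a lower semicontinuous $u\in\Y$ as $\vartheta\downarrow0$.

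Set $p_\vartheta:=(u_\vartheta-\Pi_\vartheta u_\vartheta)/\vartheta+q\ge0$. It vanishes where $u_\vartheta>h$, and elsewhere it is at most $(h-\Pi_\vartheta h)/\vartheta+q$. The last function is bounded by a fixed element of $\Y$ and converges locally uniformly to $\Lambda h+q$. Along a subsequence, $p_\vartheta$ therefore converges weakly$^*$ on bounded sets to some $p$ complying with \eqref{LS}. The open sets $\{u_\vartheta>h\}$ increase to $\{u>h\}$, so $p=0$ there. For dyadic $Y\ge\vartheta$ we have
\[
u_\vartheta-\Pi_Yu_\vartheta=\vartheta\sum_{0\le i<Y/\vartheta}\Pi_{i\vartheta}(p_\vartheta-q),
\]
where $\Pi_0$ is the identity. Testing with continuous compactly supported functions and passing to the limit, we get $u=\Pi_Yu+G_Y*(p-q)$ almost everywhere. Thus $u$ agrees almost everywhere with a continuous function $\hat u$. Lower semicontinuity gives $u\le\hat u$. The inequality $u\ge\Pi_Yu-qY$ holds everywhere, and gives $u\ge\hat u$ as $Y\to0$. Hence $u$ is continuous, and \eqref{identity} holds for dyadic $Y$, thus for all $Y$.
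\end{proof}

From now on we use the representative $p(x):=\limsup_{n\to\infty}n\int_x^{x+1/n}p$. It complies with \eqref{LS} at every point and vanishes at every point outside $S$.

We shall use two classical facts on Gaussian processes, see \cite[Ch.~2]{AT}.
\begin{description}
\item[Borell--TIS inequality] If $X$ is a centered Gaussian process with continuous paths and variance at most $\sigma^2$ on a compact interval, then $m:=\E\sup|X|<\infty$, and $\Prob(\sup|X|>m+y)\le e^{-y^2/2\sigma^2}$ for $y\geq0$.
\item[Slepian's inequality] If $X,X'$ are centered Gaussian vectors with equal variances and $\E X_iX_j\le\E X_i'X_j'$ for all $i,j$, then $\Prob(\max X_i\le m)\le\Prob(\max X_i'\le m)$ for all $m$.
\end{description}

\begin{proposition}\label{p:stationary}
Assume \eqref{H}. Then $h$ is almost surely admissible, the triple $(h,u,p)$ is stationary, and $\E\,p(0)=q$. All moments of $p(0)$ are bounded uniformly in $q\le1$.
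\end{proposition}

\begin{proof}
Apply the Borell--TIS inequality to $h,h',h''$ on the intervals $[k,k+1]$. It shows that $h$ is almost surely admissible and that $\sup(h-b_R)$ is integrable. The construction of $u$ is measurable and commutes with translations, whence stationarity. The bound on the moments follows from \eqref{LS} and \eqref{singular}. By \eqref{minimal} we have $h(0)\le u(0)\le\sup(h-b_R)$, so $u(0)$ is integrable. Taking expectations in \eqref{identity} gives $\E\,p(0)=q$.
\end{proof}

\section{\bf Three estimates for a fixed profile}\label{s:estimates}

This section is deterministic. We fix $K\ge1$, $\delta,\eps\in(0,\frac1{100})$ and $\rho\in(0,1)$, and set
\[
I:=[-\rho,\rho],\qquad\xi:=R^{1-\delta},\qquad L:=R^{1-\eps}.
\]
The letter $c$ denotes constants depending only on $K$. By ``$q$ small'' we mean that $q$ lies below a threshold depending only on $K,\delta,\eps$. We call an admissible profile $h$
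\begin{itemize}
\item \emph{tame} if $M_h\le Kz+b_R$ in $\R$;
\item \emph{isolated} if its contact set does not meet $\{\rho\le|x|\le\xi\}$.
\end{itemize}
Observe that $\Lambda b_R\ge-q$ and $b_R(x+y)\le b_R(x)+b_R(y)+\log2$. Hence, by \eqref{minimal}, \eqref{LS} and \eqref{singular}, a tame profile fulfills
\begin{equation}\label{tame}
|u|\le Kz+b_R,\qquad0\le p\le c\,(z+b_R)\qquad\text{in }\R .
\end{equation}

The first estimate describes the contact on a single summit.

\begin{lemma}\label{l:hertz}
Let $q$ be small, and let $h$ be tame and isolated, with $|h''+z|\le\delta z$ on $I$. Then $S\cap I$ is either empty or an interval $[x_0-r,x_0+r]$ with $r\ge0$. In the latter case
\begin{equation}\label{hertz}
(1-2\delta)\,z\sqrt{r^2-(x-x_0)^2}\le p(x)\le(1+2\delta)\,z\sqrt{r^2-(x-x_0)^2}\qquad\text{for a.a.\ }x\in S\cap I .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{identity} with $Y=z$, on $I$ we have $u=w+\phi$, where
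\[
w(x):=-\frac1\pi\int_I\log|x-y|\,p(y)\dd y,\qquad
\phi:=\Pi_zu-qz+\frac1{2\pi}\log(z^2+(\cdot)^2)*(p\one_I)+G_z*(p\one_{\{|y|>\xi\}}).
\]
We have $|\Pi_z''|\le6z^{-2}\Pi_z$, $|(\log(z^2+x^2))''|\le2z^{-2}$, and $|G_z''(x)|\le x^{-2}$. Since $z\le\xi\le R$, \eqref{tame} gives $|\phi''|\le c$ on $I$. Thus $Q:=\phi-h$ fulfills
\begin{equation}\label{Q}
(1-2\delta)z\le Q''\le(1+2\delta)z\qquad\text{on }I .
\end{equation}
On a component of $I\setminus S$ we have $w''(x)=\frac1\pi\int_I(x-y)^{-2}p(y)\dd y\ge0$, so $u-h=w+Q$ is positive and strictly convex there. It cannot vanish at both endpoints. Hence $S\cap I$ is empty or an interval.

Suppose that $r>0$, and take $x_0=0$ to simplify the notation. Differentiating $w=-Q$ we find
\[
\frac1\pi\,\mathrm{p.v.}\!\int_{-r}^r\frac{p(y)}{x-y}\dd y=Q'(x)\qquad\text{for a.a.\ }x\in(-r,r).
\]
This is the airfoil equation. For a $\mathrm C^1$ right-hand side, a bounded solution is necessarily given by
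\[
p(x)=\sqrt{r^2-x^2}\int_{-r}^r\frac{Q'(x)-Q'(y)}{x-y}\,\frac{\dd y}{\pi\sqrt{r^2-y^2}},
\]
see \cite[Sec.~4.3]{Tricomi}. The integral is an average of values of $Q''$, so \eqref{hertz} follows from \eqref{Q}.
\end{proof}

The second estimate shows that very narrow summits suffice to hold up the boundary. We call the intervals $[jL,(j+1)L]$, $j\in\mathbb Z$, that meet $[-R^2,R^2]$ \emph{cells}.

\begin{lemma}\label{l:floor}
Let $q$ be small, $h$ tame and $0\le m\le z$. Suppose that every cell contains a point at which $h\ge m+2$. Then $u\ge m$ on $[-R,R]$.
\end{lemma}

\begin{proof}
On the cells we have $|h'|\le Kz+\log(3R)\le z^2$. Hence the $j$-th cell contains an interval $J_j$ of length $z^{-2}$ on which $h\ge m+1$. Set $\mu:=z^2\sum_j\one_{J_j}$ and $\Phi:=G_L*\mu$. Then
\begin{equation}\label{Phi}
0\le\Phi\le cz^2\quad\text{in }\R,\qquad\qquad\Pi_L\mu\ge\frac1{2\pi L}\quad\text{in }[-R^2,R^2].
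\end{equation}
Indeed, each of the three cells nearest to $x$ contributes at most $c\log(Lz^2)$ to $\Phi(x)$, and the others contribute at most $c\sum_{j\geq1}j^{-2}$ in total. For the second bound it suffices to consider the cell containing $x$.

We compare $u$ with
\[
w:=m+\tfrac12+4\pi qL\,\Phi-2b_{2R}.
\]
Since $qL=R^{-\eps}$, we have $4\pi qL\Phi\le\frac12$ for small $q$. Thus $w\le m+1\le u$ on every $J_j$. For $|x|\ge R^2$ we have $2b_{2R}-b_R\ge\log R-2$, and therefore
\[
w\le m+3-\frac{z^2}2-b_R\le-Kz-b_R\le u .
\]
At all remaining points, \eqref{examples} and \eqref{Phi} give $\Lambda w\le-2q+q=-q$. Lemma \ref{l:comparison}(2) yields $w\le u$. Finally, $2b_{2R}\le\frac12$ on $[-R,R]$.
\end{proof}

The third estimate is the load--displacement relation. Its proof brackets the cut-off length between $R^{1-\delta}$ and $Rz$.

\begin{lemma}\label{l:compliance}
Let $q$ be small and $0<t\le z$. Let $h_0$ and $h_1=h_0+tC$ be tame and isolated, where
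\begin{equation}\label{Cprops}
|C|\le1\ \text{ in }\R,\qquad C\ge1-\delta\ \text{ on }I,\qquad|C(x)|\le\delta\ \text{ for }|x|\ge\xi .
\end{equation}
Denote by $u_i,p_i,S_i$ the corresponding solutions, pressures and contact sets. Suppose that $S_0\cap I\ne\emptyset$ and $p_0=0$ a.e.\ in $I$. Then $F:=\int_Ip_1$ fulfills
\begin{equation}\label{compliance}
F\le(1+3\delta)\frac{2\pi t}{z^2},\qquad\text{and}\qquad F\ge(1-3\delta)\frac{2\pi t}{z^2}\quad\text{if }t\ge z^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Set $\mu:=p_1\one_I$ and $w:=u_1-u_0$. By Proposition \ref{p:existence}, $w\le t$.

\smallskip\noindent\emph{Step $1$: the upper bound.}
Since $h_0$ is isolated, $C\ge-\delta$ on $S_0$. Hence $u_1+\delta t\ge h_0$ on $S_0$, and \eqref{minimal} gives $w\ge-\delta t$ in $\R$. In $(-\xi,\xi)$ we have $\Lambda w=\mu$, so that
\[
\Lambda(G_\xi*\mu-w)=-\Pi_\xi\mu\le0\qquad\text{in }(-\xi,\xi).
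\]
For $|x|\ge\xi$ we have $G_\xi*\mu\le F\,G_\xi(\xi/2)\le F$, hence $G_\xi*\mu-w\le F+\delta t$. By Lemma \ref{l:comparison}(1) the last inequality holds in all of $\R$. We evaluate it at $0$ and use that $G_\xi\ge\frac1\pi\log\xi$ on $I$. This gives
\[
F\Big(\frac{(1-\delta)z^2}{2\pi}-1\Big)\le(1+\delta)t,
\]
whence the first inequality in \eqref{compliance}.

\smallskip\noindent\emph{Step $2$: the lower bound.}
Set $Y:=Rz$, $\Phi:=G_Y*\mu\geq0$, and $\eta:=2F/(\pi z)$. By Step 1, $\eta<1$. Outside $S_1\setminus I$ we have $p_1=\mu$, and thus
\[
\Lambda(u_1-\Phi)=-q+\Pi_Y\mu\le-q+\frac F{\pi Y}=-q\Big(1-\frac\eta2\Big)=:-\lambda .
\]
The function $\beta:=Kz+1+b_{2R}$ fulfills $\beta\ge u_0$ and $\Lambda\beta\ge-q/2$. Therefore
\[
f:=(1-\eta)u_0+\eta\beta+\delta t\qquad\text{fulfills}\qquad f\ge u_0+\delta t,\quad\Lambda f\ge-\lambda .
\]
Since $h_1$ is isolated, on $S_1\setminus I$ we have $u_1-\Phi\le h_1\le h_0+\delta t\le f$. Lemma \ref{l:comparison}(2) now gives $u_1-\Phi\le f$ in $\R$.

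Take $x_*\in S_0\cap I$. Then $u_1(x_*)\ge h_1(x_*)\ge u_0(x_*)+(1-\delta)t$, and $\beta(x_*)-u_0(x_*)\le cz$. It follows that
\[
(1-2\delta)t\le\Phi(x_*)+cF .
\]
We split the integral defining $\Phi(x_*)$ at $|y-x_*|=z^{-10}$. By \eqref{tame} the inner part is at most $cz^{-7}$. The outer part is at most $F\,G_Y(z^{-10})$. Hence
\[
(1-2\delta)t\le F\Big(\frac{z^2}{2\pi}+c\log z\Big)+cz^{-7},
\]
which for $t\ge z^{-2}$ yields the second inequality in \eqref{compliance}.
\end{proof}

\section{\bf Main results}\label{s:main}

\subsection{The light-load law}
For $x\in S$, let $\ell(x)$ be the length of the connected component of $S$ containing $x$. For $s,s'\ge0$ we set
\begin{equation}\label{limitlaw}
\mathcal L(s,s'):=\frac1{\sqrt\pi}\int_{(s'/4)^2}^\infty e^{-\tau}\sqrt{(4\tau-s^2)^+}\dd\tau,\qquad\text{so that}\qquad\mathcal L(s,0)=e^{-s^2/4}.
\end{equation}

\begin{theorem}\label{thm:main}
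Assume \eqref{H}, and let $z=\sqrt{2\log(1/q)}$. Then, for all $s,s'\ge0$,
\begin{equation}\label{main}
\lim_{q\to0}\ \frac{\sqrt\pi}{qz}\;\Prob\big(0\in S,\ \ z\,p(0)\ge s,\ \ z^2\ell(0)\ge s'\big)=\mathcal L(s,s').
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
Assume \eqref{H}. As $q\to0$, the following statements hold.
\begin{enumerate}
\item The contact fraction obeys \eqref{law}. In physical units,
\[
a\sim\sqrt{\frac8\pi}\;\frac{\bar{\mathsf p}}{E^*\hrms}\;\sqrt{\log\frac{E^*\hrms}{\bar{\mathsf p}}}\,.
\]
In particular, the area--load law \eqref{archard} fails.
\item Conditionally on $0\in S$, the variable $p(0)\sqrt{\log(1/q)}$ converges in law to the Rayleigh distribution, whose tail is $e^{-s^2/2}$.
\item Conditionally on $0\in S$, the variable $\ell(0)\log(1/q)$ converges in law to $2\sqrt\tau$, where $\tau$ has the Gamma distribution with shape $3/2$ and scale $1$.
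\end{enumerate}
\end{corollary}

\begin{remark}
In the theory of Bowden and Tabor \cite{BT}, the friction force is a fixed shear strength times the contact area. Under this hypothesis, Corollary \ref{cor:main} shows that the friction coefficient of an elastic line contact diverges like $\sqrt{\log(1/q)}$ at light load.
\end{remark}

\subsection{Examples}

\begin{example}
Hypothesis \eqref{H} holds, after normalization, whenever $h$ has a spectral density with a finite moment of some order greater than four. Indeed, the paths are $\mathrm C^2$ by Kolmogorov's criterion, and $C\to0$ by the Riemann--Lebesgue lemma. This covers the Gaussian covariance. It also covers the self-affine spectra $|k|^{-1-2H}$, restricted to a band $k_0\le|k|\le k_1$, for any Hurst exponent $H$ and with or without a roll-off.
\end{example}

\begin{example}
The decay of $C$ cannot be dropped. If $C(x)=\cos x$, the profile is a sinusoid with a Rayleigh distributed amplitude. Westergaard's solution \cite[Sec.~13.2]{Johnson} then gives $a(q)\asymp\sqrt q$.
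\end{example}

\begin{remark}
Theorem \ref{thm:main} concerns a fixed spectrum and an infinite sample. We claim neither a rate of convergence nor uniformity with respect to the bandwidth $k_1/k_0$. Moreover, $\sqrt{\log(1/q)}$ only doubles as $q$ decreases from $10^{-1}$ to $10^{-4}$. The theorem is therefore compatible with the nearly linear behavior seen in simulations at moderate loads.
\end{remark}

\section{\bf Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}}\label{s:proofs}

\paragraph{\bf Proof of Theorem \ref{thm:main}.}
Fix $s,s'\ge0$ and $\delta\in(0,\frac1{100})$. We shall let first $q\to0$ and then $\delta\to0$. From now on, $q$ is below a threshold depending on $C,s,s'$ and on the parameters chosen in Step 1. We write $\omega$ for any quantity whose absolute value is bounded by a deterministic function of $\delta,s,s'$ that vanishes as $\delta\to0$.

\medskip\noindent\emph{Step $1$: choice of the parameters.}
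Let $\sigma^2:=\max\{1,\E h''(0)^2\}$. By the Cauchy--Schwarz inequality, $|C|,|C'|,|C''|\le1$. Choose $\rho\in(0,1)$ such that
\[
C\ge1-\delta\qquad\text{and}\qquad|C''+1|\le\delta/4\qquad\text{on }I=[-\rho,\rho].
\]
If $C(x)=1$ for some $x\ne0$, then $C$ would be periodic, contradicting \eqref{H}. Hence $\theta:=1-\sup_{|x|\ge\rho}C(x)\in(0,1]$. Choose $\eps>0$ with
\begin{equation}\label{eps}
12\sigma\sqrt\eps\le\tfrac18\min\{\delta,\theta,\rho\}.
\end{equation}
Set $\alpha:=\eps^2/1000$, and choose $D\ge1$ such that $|C(x)|\le\alpha$ for $|x|\ge D$. We use the notation of Section \ref{s:estimates} with $K:=20\sigma+6$. For small $q$, the covariance $C$ complies with \eqref{Cprops}.

We decompose
\[
h=h(0)\,C+\zeta .
\]
The process $\zeta$ is independent of the standard Gaussian variable $h(0)$, and $\zeta(0)=0$. For $v\in\R$ we set $h_v:=vC+\zeta$, and denote by $u_v,p_v,S_v$ the corresponding solution, pressure and contact set. For $j=0,1,2$, the variance of $\zeta^{(j)}$ is at most that of $h^{(j)}$. By Jensen's inequality, the same is true of the expected supremum of its absolute value over any compact interval. Thus the Borell--TIS inequality applies to $\zeta,\zeta',\zeta''$ with constants that do not depend on the position of the interval.

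\medskip\noindent\emph{Step $2$: two typical events.}
Let $\mathcal F$ be the event that
\begin{enumerate}
\item[(F1)] $M_\zeta\le20\sigma z+b_R$ in $\R$;
\item[(F2)] every cell contains a point $x$ with $|x|\ge D$ and $\zeta(x)\ge(1-\frac9{10}\eps)z$.
\end{enumerate}
Let $\mathcal G$ be the event that
\begin{enumerate}
\item[(G1)] $M_\zeta\le12\sigma\sqrt\eps\,z$ in $[-D,D]$;
\item[(G2)] $\zeta\le(1-2\eps)z$ in $[-\xi,\xi]$.
\end{enumerate}
Both events depend only on $\zeta$.

\smallskip\noindent\textbf{Claim 1:} \emph{there holds $\Prob(\mathcal F^c)\le q^3$ and $\Prob(\mathcal G^c)\le6q^{9\eps}$.}

We use repeatedly that $e^{-z^2/2}=q$. For (F1), let $\beta_k:=\min_{[k,k+1]}b_R$, and apply the Borell--TIS inequality to $\zeta,\zeta',\zeta''$ on $[k,k+1]$ with $y=(10\sigma z+\beta_k)/3$. For small $q$, (F1) fails with probability at most
\[
3\sum_{k\in\mathbb Z}e^{-(10\sigma z+\beta_k)^2/18\sigma^2}\le3q^{11}\sum_{k\in\mathbb Z}e^{-2\beta_k}\le15q^{10}.
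\]

For (F2), choose in a given cell $N\ge L/D-4$ points $x_i$, at distance at least $D$ from each other and from $0$. We compare $(h(x_i))_i$ with $(\sqrt{1-\alpha}\,Z_i+\sqrt\alpha\,Z_0)_i$, where the $Z_i$ are independent standard Gaussian variables. Slepian's inequality gives
\[
\Prob\Big(\max_ih(x_i)\le(1-\tfrac78\eps-\alpha)z\Big)\le\Prob\Big(\sqrt\alpha\,Z_0\le-\tfrac18\eps z\Big)+\Prob\Big(\max_{1\le i\le N}Z_i\le(1-\tfrac34\eps)z\Big).
\]
The first term on the right is at most $q^{15}$. The second is at most $\exp(-R^{\eps/4})$, because $N\,\Prob(Z_1>(1-\frac34\eps)z)\ge R^{\eps/4}$ for small $q$. Moreover, $\zeta(x_i)\ge h(x_i)-3\alpha z$ unless $|h(0)|>3z$, an event of probability at most $2q^9$. Since $4\alpha\le\eps/40$ and there are at most $3R^2$ cells, the bound for $\mathcal F$ follows.

For (G1), the Borell--TIS inequality with $y=3\sigma\sqrt\eps\,z$ bounds the probability of failure by $3q^{9\eps}$. For (G2), we apply it on unit intervals with $y=(1-3\eps)z$ and obtain the bound $3\xi q^{1-6\eps}=3q^{\delta-6\eps}$. This is at most $3q^{9\eps}$ by \eqref{eps}.

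\smallskip\noindent\textbf{Claim 2:} \emph{on $\mathcal F$, for every $|v|\le2z$, the profile $h_v$ is tame and}
\begin{equation}\label{floor}
u_v\ge(1-\eps)z\qquad\text{on }[-R,R].
\end{equation}

Indeed, $M_{h_v}\le M_\zeta+6z$. At the points given by (F2) we have $h_v\ge(1-\frac9{10}\eps-2\alpha)z\ge(1-\eps)z+2$. Thus Lemma \ref{l:floor} applies.

\smallskip
We now introduce the window of heights
\[
W:=\big[(1-\eps)z-1,\ (1+2\eps)z\big].
\]
\textbf{Claim 3:} \emph{on $\mathcal F\cap\mathcal G$, for every $v\in W$, the profile $h_v$ is isolated and $|h_v''+z|\le\delta z$ on $I$.}

By (G1) and \eqref{eps}, on $I$ we have
\[
|h_v''+z|\le|v-z|+v\,|C''+1|+|\zeta''|\le\Big(2\eps+\frac\delta2+\frac\delta8\Big)z\le\delta z .
\]
For $\rho\le|x|\le D$ we have $h_v\le(1+2\eps-\theta+\theta/8)z$. For $D\le|x|\le\xi$, (G2) gives $h_v\le(1-2\eps+2\alpha)z$. Both bounds are smaller than $(1-\eps)z$, so \eqref{floor} excludes contact at these points.

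\medskip\noindent\emph{Step $3$: negligible events.}
Consider the stationary processes
\[
\varphi_0(x):=p(x),\qquad\varphi_1(x):=\one\big\{x\in S,\ \ z\,p(x)\ge s,\ \ z^2\ell(x)\ge s'\big\}.
\]
Both vanish outside $S$. By Proposition \ref{p:stationary}, $\E\varphi_0(0)=q$, and our aim is to compute $\E\varphi_1(0)$. Let
\[
\mathcal N:=\mathcal F^c\cup\{h(0)<-2z\}\cup\{h(0)>(1+\eps)z\}\cup\big(\mathcal G^c\cap\{h(0)\ge(1-\eps)z-1\}\big).
\]
By Claim 1 and the independence of $h(0)$ and $\zeta$,
\[
\Prob(\mathcal N)\le q^3+q^4+q^{1+2\eps}+6q^{9\eps}q^{1-3\eps}\le2q^{1+2\eps}.
\]
All moments of $\varphi_i(x)$ are bounded uniformly in $q$. H\"older's inequality therefore yields
\begin{equation}\label{negligible}
\E\big[\one_{\mathcal N}\,\varphi_i(x)\big]\le q^{1+\eps}\qquad\text{for all }x\in\R\text{ and }i=0,1 .
\end{equation}

\medskip\noindent\emph{Step $4$: from contact points to summits.}
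Let $\mathcal A_x$ be the event that $|h'(x)|\le1$ and $h(x)\ge(1-\eps)z-1$. Stationarity and Fubini's theorem give
\begin{equation}\label{transport}
\E\Big[\one_{\mathcal A_0}\int_I\varphi_i(x)\dd x\Big]=\E\Big[\varphi_i(0)\int_I\one_{\mathcal A_x}\dd x\Big].
\end{equation}
We evaluate the right-hand side. Suppose that $\mathcal N$ does not occur and that $0\in S$. By \eqref{floor} we have $h(0)=u(0)\ge(1-\eps)z$. Hence $\mathcal G$ occurs, $h(0)\in W$, and Claim 3 applies to $h$. Since $|h'(0)|=|\zeta'(0)|\le\rho z/8$, the derivative $h'$ vanishes within distance $\rho/4$ of $0$. Thus $\{x\in I:|h'(x)|\le1\}$ is an interval of length $(1+\omega)2/z$. On this interval $h\ge\max_Ih-2/z\ge h(0)-1$, so it coincides with the set of $x\in I$ for which $\mathcal A_x$ occurs. In view of \eqref{negligible}, we conclude that
\begin{equation}\label{rhs}
\E\Big[\one_{\mathcal A_0}\int_I\varphi_i\dd x\Big]=(1+\omega)\,\frac2z\,\E\varphi_i(0)+O(q^{1+\eps}).
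\end{equation}

\medskip\noindent\emph{Step $5$: raising one summit.}
Let $\mathcal H:=\mathcal F\cap\mathcal G\cap\{|\zeta'(0)|\le1\}$. Since $h'(0)=\zeta'(0)$, the event $\mathcal H\cap\{h(0)\in W\}$ is contained in $\mathcal A_0$, and its complement in $\mathcal A_0$ is contained in $\mathcal N$. Denote by $\Psi_i(v)$ the value of $\int_I\varphi_i$ for the profile $h_v$, and by $\gamma$ the standard Gaussian density. By independence and \eqref{negligible},
\begin{equation}\label{lhs}
\E\Big[\one_{\mathcal A_0}\int_I\varphi_i\dd x\Big]=\E\Big[\one_{\mathcal H}\int_W\gamma(v)\Psi_i(v)\dd v\Big]+O(q^{1+\eps}).
\end{equation}

Fix $\zeta$ in $\mathcal H$. For $v=\min W$, Claim 3 gives $\max_Ih_v\le v+1/z<(1-\eps)z$, so $S_v\cap I=\emptyset$ by \eqref{floor}. The map $v\mapsto u_v$ is $1$-Lipschitz in the supremum norm. Hence the set of $v\in W$ with $S_v\cap I\ne\emptyset$ is closed. Let $v_*>\min W$ be its least element, with $v_*:=\infty$ if it is empty.

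If $v_*$ is finite, then $p_{v_*}=0$ a.e.\ in $I$. Indeed, $p_v=0$ in $I$ for $v\in W$ with $v<v_*$. As $v\uparrow v_*$, \eqref{identity} and \eqref{tame} imply that $p_v\to p_{v_*}$ weakly$^*$ on bounded sets.

We have $\Psi_i(v)=0$ for $v\in W$ with $v<v_*$. Consequently, by \eqref{negligible}, we may replace $\mathcal H$ in \eqref{lhs} by
\[
\mathcal H_*:=\mathcal H\cap\{v_*\le(1+\eps)z\}.
\]

\noindent\textbf{Claim 4:} \emph{on $\mathcal H_*$ there holds}
\begin{equation}\label{claim4}
\int_W\gamma\,\Psi_0\dd v=(1+\omega)\,\frac{2\pi}{z^4}\,\gamma(v_*),\qquad
\int_W\gamma\,\Psi_1\dd v=\big(\mathcal L(s,s')+\omega\big)\,\frac{2\sqrt\pi}{z^3}\,\gamma(v_*).
\end{equation}

We substitute $v=v_*+\tau/z$. Then $\tau$ ranges over an interval that contains $[0,\eps z^2]$. Since $\frac12(v+v_*)\in W\subset[(1-\delta)z,(1+\delta)z]$, we have
\begin{equation}\label{gauss}
e^{-(1+\delta)\tau}\le\frac{\gamma(v)}{\gamma(v_*)}\le e^{-(1-\delta)\tau}.
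\end{equation}
By Claims 2 and 3, Lemma \ref{l:compliance} applies with $h_0=h_{v_*}$ and $t=\tau/z$. It gives
\begin{equation}\label{load}
(1-3\delta)\,\frac{2\pi\tau}{z^3}\,\one_{\{\tau\ge1/z\}}\le\Psi_0(v)\le(1+3\delta)\,\frac{2\pi\tau}{z^3}.
\end{equation}
Together with \eqref{gauss}, this proves the first formula in \eqref{claim4}.

Let $2r$ be the length of $S_v\cap I$. Integrating \eqref{hertz}, we find that $\Psi_0(v)$ lies between $(1\pm2\delta)\frac\pi2zr^2$. Hence \eqref{load} yields
\[
(1-6\delta)\,4\tau\,\one_{\{\tau\ge1/z\}}\le z^4r^2\le(1+6\delta)\,4\tau .
\]
Since $h_v$ is isolated, $\ell=2r$ on $S_v\cap I$. Again by \eqref{hertz}, $z^2\Psi_1(v)$ lies between the two numbers
\[
2\sqrt{\big(z^4r^2-(1\pm2\delta)^{-2}s^2\big)^+}\;\one_{\{2z^2r\ge s'\}}.
\]
We insert the bounds for $z^4r^2$ and use \eqref{gauss}. This bounds $z^3\gamma(v_*)^{-1}\int_W\gamma\Psi_1$ from above and below by integrals in $\tau$ that do not depend on $\zeta$. As $q\to0$ and then $\delta\to0$, both converge by dominated convergence to
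\[
\int_0^\infty e^{-\tau}\,2\sqrt{(4\tau-s^2)^+}\;\one_{\{4\sqrt\tau\ge s'\}}\dd\tau=2\sqrt\pi\,\mathcal L(s,s').
\]
This proves the second formula in \eqref{claim4}.

\medskip\noindent\emph{Step $6$: conclusion.}
Set $\Gamma:=\E[\one_{\mathcal H_*}\gamma(v_*)]$. This is the only quantity in which the unknown threshold $v_*$ appears, and it is determined by the load. Indeed, \eqref{rhs}, \eqref{lhs} and \eqref{claim4} with $i=0$, together with $\E\varphi_0(0)=q$, give
\[
(1+\omega)\,\frac{2q}z=(1+\omega)\,\frac{2\pi}{z^4}\,\Gamma+O(q^{1+\eps}),\qquad\text{whence}\qquad\Gamma=(1+\omega)\,\frac{qz^3}\pi .
\]
The same relations with $i=1$ then give
\[
\E\varphi_1(0)=\big(\mathcal L(s,s')+\omega\big)\,\frac{\sqrt\pi}{z^2}\,\Gamma+O(zq^{1+\eps})=\big(\mathcal L(s,s')+\omega\big)\,\frac{qz}{\sqrt\pi}.
\]
Letting $q\to0$ and then $\delta\to0$, we obtain \eqref{main}. \qed

\medskip
\paragraph{\bf Proof of Corollary \ref{cor:main}.}
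The choice $s=s'=0$ in \eqref{main} gives $a(q)\sim qz/\sqrt\pi$, which is \eqref{law}. The formula in physical units follows from $q=2\bar{\mathsf p}/(E^*\hrms)$. Dividing \eqref{main} by $a(q)$, we obtain
\[
\Prob\big(z\,p(0)\ge s\,\big|\,0\in S\big)\to e^{-s^2/4},\qquad
\Prob\big(z^2\ell(0)\ge s'\,\big|\,0\in S\big)\to\frac2{\sqrt\pi}\int_{(s'/4)^2}^\infty\sqrt\tau\,e^{-\tau}\dd\tau .
\]
Since $z^2=2\log(1/q)$, these are statements (2) and (3). \qed

\end{document}
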